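# Instantaneously complete Ricci flows and removable singularities

Claude

*Autonomous unpublished manuscript*

We consider the Ricci flow on a closed Riemannian manifold of dimension $m\ge3$ from which a closed submanifold of dimension $n\le m-2$ has been deleted. For $n=m-2$ we construct an instantaneously complete solution, which opens a hyperbolic cusp along the submanifold. In dimensions three and four we prove, with no assumption on the flow, that no such solution exists for smaller $n$. In every dimension, codimension two is the sharp threshold among flows with scalar curvature at least $-2/t$. The obstruction is an inequality of Loewner–Nirenberg type for Perelman's reduced distance.

## Contents

1. Introduction
2. Boundedness
3. Preservation of removability
4. Cusps in codimension two

A. Appendix

# 1. Introduction

All manifolds in this article are smooth, connected and without boundary. Submanifolds may be disconnected. A smooth family $(g(t))_{t\in[0,T]}$ of metrics on a manifold $\Omega$ is a *Ricci flow* with initial metric $g_0$ if

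$$\tfrac{\partial}{\partial t}g(t)=-2\,\mathrm{Ric}_{g(t)},\qquad g(0)=g_0. \tag{1}$$

It is *instantaneously complete* if $g(t)$ is complete for every $t>0$. Hamilton [10] proved short-time existence and uniqueness for (1) on closed manifolds. On surfaces, instantaneous completeness makes the problem well posed for all initial data.

**Theorem 1** (Giesen–Topping [9], Topping [23])**.** *Every Riemannian surface, complete or not, is the initial datum of a unique instantaneously complete Ricci flow.*

**Example 1** (Topping [22, §3])**.** On the flat punctured plane this flow is an expanding soliton. It turns the puncture into a cusp whose scalar curvature tends to $-1/t$.

In dimension two, (1) is also the Yamabe flow, so Theorem 1 has two natural generalisations. Schulz [19] determined when the Yamabe flow repeats the behaviour of Example 1. He showed that the complement of an $n$-dimensional closed submanifold in a closed $m$-manifold carries an instantaneously complete Yamabe flow exactly when $n>\frac{m-2}{2}$. We address the same question for the Ricci flow, which is a system and has no comparison principle for the metric.

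## 1.1. Main result

**Theorem 2.** *Let $(M,g_0)$ be a closed Riemannian manifold of dimension $m\ge3$ and let $\emptyset\ne N\subset M$ be a closed submanifold of dimension $n\le m-2$.*

(i) *If $n=m-2$, then for some $T>0$ there is an instantaneously complete Ricci flow $(g(t))_{t\in[0,T]}$ on $M\setminus N$ with $g(0)=g_0$. It satisfies $|\mathrm{Rm}|\le C/t$ and $\mathrm R\ge-2/t$.*

(ii) *If $n<m-2$, then no instantaneously complete Ricci flow on $M\setminus N$ with $g(0)=g_0$ satisfies $\mathrm R\ge-2/t$. If moreover $m\le4$ or $n\le m-4$, there is no instantaneously complete Ricci flow with this initial metric at all.*

*Remark.* In dimensions three and four an instantaneously complete flow therefore exists if and only if $n=m-2$. For example, the complement of any link in a closed three-manifold can be made complete, whereas the complement of a circle in a closed four-manifold cannot.

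Two questions remain open. We do not know whether the bound on $\mathrm R$ can be dropped when $n=m-3$ and $m\ge5$, or whether the flow in (i) is unique. We do not treat hypersurfaces.

Part (ii) follows from a removability theorem in which the flow may fill in the singular set with arbitrary topology. Let $(g(t))_{t\in]0,T]}$ be a complete Ricci flow on a manifold $X$ and let $\Omega\subset X$ be open. We say that the flow *attains* $g_0$ on $\Omega$ if it extends smoothly to $\Omega\times[0,T]$ with $g(0)=g_0$. For $0<\Lambda\le\frac m2$ we set

$$d:=m-2-\min\{\tfrac\Lambda2,\,2\}. \tag{2}$$

**Theorem 3.** *Let $(M,g_0)$ be closed of dimension $m\ge3$, and let $K\subset M$ be compact with Hausdorff measure $\mathcal H^d(K)<\infty$. Let $(g(t))_{t\in]0,T]}$ be a complete Ricci flow with $\mathrm R\ge-\Lambda/t$ on a manifold $X$ which contains $M\setminus K$ as an open subset. If the flow attains $g_0$ on $M\setminus K$, then the inclusion extends to a diffeomorphism $M\to X$ which identifies $g(t)$ with the Ricci flow of $(M,g_0)$.*

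Every complete Ricci flow satisfies $\mathrm R\ge-\frac m{2t}$ by a theorem of Chen [5]. For $\Lambda=\frac m2$, Theorem 3 thus makes no curvature assumption. By Theorem 2 (i), the statement is false for $d=m-2$.

## 1.2. Similarities with the Loewner–Nirenberg problem

Baras and Pierre [3] characterised the removable sets for $\Delta w=w^q$ by a capacity. For a submanifold of dimension $n$ their criterion reads

$$n\le m-\frac{2q}{q-1}.$$

The Loewner–Nirenberg exponent $q=\frac{m+2}{m-2}$ from [16] gives the threshold found by Schulz. We show that a Ricci flow with $\mathrm R\ge-\Lambda/t$ produces functions on its initial manifold which satisfy $t\Delta w\ge c\,w^{1+4/\Lambda}$ wherever they are large. For $m=4$ and $\Lambda=2$ this is exactly the Loewner–Nirenberg exponent, and curves are the borderline case.

The closest earlier results on the Ricci flow are the following.

- Instantaneously complete Kähler–Ricci flows on complements of divisors were constructed by Chau, Li and Shen [4]. There the flow reduces to a scalar equation. Theorem 2 (i) needs no complex structure.
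- Expanding solitons were glued into singular initial data by Gianniotis and Schulze [8] for isolated cones, and by Lavoyer [15] for edges, under positivity assumptions on curvature. We use the same general strategy with a collapsed, negatively curved model.
- Regularity and uniqueness for flows from singular data, under curvature assumptions on the flow, are studied in [6, 7].
- Huang and Peng [11, 12] recently used entropy to prove pseudolocality for complete flows without curvature bounds. Their hypotheses concern a whole initial ball, so they do not apply at points of $K$.

## 1.3. Geometric lemmata

Let $(g(t))_{t\in]0,T]}$ be a complete Ricci flow on $X$ which attains $g_0$ on an open set $\Omega$. We write $\Box=\partial_t-\Delta$, and $d_t$, $B_t$ for distances and balls at time $t$.

We use Perelman's distance estimates [18, Lemma 8.3]. The first inequality below holds outside $B_t(x_0,r)$, in the barrier sense, if $|\mathrm{Rm}|\le r^{-2}$ on this ball. The second holds if the same bound is also valid on $B_t(x_1,r)$:

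$$\Box\, d_t(x_0,\cdot)\ge-\frac{2(m-1)}r,\qquad \partial_t d_t(x_0,x_1)\ge-\frac{4(m-1)}r. \tag{3}$$

**Lemma 1.1.** *Given $x_0\in X$ and $[a,b]\subset\,]0,T]$, there is a continuous proper function $\rho$ on $X\times[a,b]$ such that $d_t(x_0,\cdot)\le\rho\le d_t(x_0,\cdot)+C$, $|\nabla\rho|\le1$, and $\Box\rho\ge0$ in the barrier sense.*

*Proof.* If $X$ is noncompact, exhaust it by compact domains $X_j$. The continuous functions $t\mapsto d_t(x_0,\partial X_j)$ increase to infinity, uniformly by Dini's theorem. Hence $d_t(x_0,\cdot)$ is continuous and proper on $X\times[a,b]$, and (3) holds with a fixed $r$.

Let $\theta$ be smooth and constant on $[0,r]$, with $0\le\theta'\le1$, $\theta(\xi)\ge\xi$, and $\theta(\xi)=\xi$ for large $\xi$. Then $\rho=\theta(d_t(x_0,\cdot))+Ct$ has the stated properties for large $C$. □

Composing $\rho/A$ with a nonincreasing cutoff function gives compactly supported functions $0\le\eta\le1$, which tend to $1$ as $A\to\infty$ and satisfy

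$$|\nabla\eta|^2\le CA^{-2},\qquad\Box\eta\le CA^{-2}. \tag{4}$$

**Lemma 1.2** (cf. Chen [5])**.** *Let $G$ be smooth on $X\times[a,b]$, let $c>0$, and suppose $\Box G\ge cG^2$ wherever $G<0$. Then $G\ge-\frac1{c(t-a)}$. In particular $\mathrm R\ge-\frac m{2t}$.*

*Proof.* At a negative minimum $-\mu$ of $(t-a)\eta^2G$, the bounds (4) give
$$0\ge\eta^2G+c(t-a)\eta^2G^2+CA^{-2}G.$$
Thus $c\mu\le1+CA^{-2}$, and we let $A\to\infty$. The last claim follows from $\Box\mathrm R=2|\mathrm{Ric}|^2\ge\frac2m\mathrm R^2$ by letting $a\to0$. □

The next lemma makes the reduced distance available without curvature bounds. Its proof uses a variant of an estimate which Bamler and Zhang [2] proved on closed manifolds.

**Lemma 1.3.** *Given $x_0$ and $[a,b]\subset\,]0,T]$, there is a constant $C$ such that every piecewise smooth curve $\gamma\colon[s,b]\to X$ with $a\le s<b$ satisfies*

$$d_s(x_0,\gamma(s))\le d_b(x_0,\gamma(b))+C+\int_s^b\Big(2|\dot\gamma|+4\sqrt{\mathrm R+\tfrac{2m}{t-s}}\Big)dt.$$

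*Proof.* Choose a smooth function $h_s$ which is constant outside a compact set, has $|\nabla h_s|\le2$, and differs by at most $1$ from $\min\{d_s(x_0,\cdot),\,d_s(x_0,\gamma(s))\}$. Dirichlet problems on an exhaustion yield a bounded smooth solution of $\Box h=0$ on $X\times[s,b]$ with $h(\cdot,s)=h_s$. The maximum principle gives $h\le\rho+1$.

We have $\Box|\nabla h|^2=-2|\nabla^2h|^2$ and $\Box h^2=-2|\nabla h|^2$. By (4), the function $\eta^2|\nabla h|^2+C'A^{-2}h^2$ is therefore a subsolution if $C'$ is large. Letting $A\to\infty$ gives $|\nabla h|\le2$.

For $\lambda\in\mathbb R$ put $G=\mathrm R+\lambda\Delta h+\lambda^2(4-|\nabla h|^2)$. Since $\Box\Delta h=2\langle\mathrm{Ric},\nabla^2h\rangle$,

$$\Box G=2|\mathrm{Ric}|^2+2\lambda\langle\mathrm{Ric},\nabla^2h\rangle+2\lambda^2|\nabla^2h|^2\ge\tfrac1{2m}(\mathrm R+\lambda\Delta h)^2 .$$

Where $G<0$, the right-hand side is at least $G^2/2m$. Lemma 1.2 implies $4\lambda^2+\lambda\Delta h+\mathrm R+\frac{2m}{t-s}\ge0$ for every $\lambda$. Hence

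$$|\partial_th|^2=(\Delta h)^2\le16\big(\mathrm R+\tfrac{2m}{t-s}\big).$$

The claim follows by integrating the derivative of $h(\gamma(t),t)$. □

Fix a base point $(x,t)$. For curves starting at $x$ and parametrised by backward time $\tau$, Perelman's length and reduced distance are

$$\mathcal L(\gamma)=\int_0^{\bar\tau}\sqrt\tau\,\big(\mathrm R+|\dot\gamma|^2\big)d\tau,\qquad\ell(y,\bar\tau)=\frac1{2\sqrt{\bar\tau}}\inf_{\gamma(\bar\tau)=y}\mathcal L(\gamma).$$

The integrand is evaluated at time $t-\tau$. We allow $\bar\tau=t$ if $y\in\Omega$.

**Lemma 1.4.** *Curves of bounded $\mathcal L$-length stay in a compact subset of $(X\times]0,t])\cup(\Omega\times\{0\})$, provided that either $\bar\tau$ stays away from $t$, or $\bar\tau=t$ and $y$ stays in a compact subset of $\Omega$.*

*Proof.* In the first case $\mathrm R$ is bounded below. The Cauchy–Schwarz inequality then bounds $\int(|\dot\gamma|+\sqrt{\mathrm R_+})\,d\tau$, and Lemma 1.3 applies.

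In the second case let $U\Subset\Omega$ be a neighbourhood of the compact set. Follow the curve forward in time from $(y,0)$ and suppose that it first leaves $U$ at time $s\le t/2$. This piece has length at least $c/s-C$. The rest has length at least $-\frac m2\sqrt t\log(t/s)$. So $s$ is bounded below, and we are back in the first case. □

The construction of $\mathcal L$-geometry [18, §7], [13], [24] uses global curvature bounds only to confine minimising sequences to compact sets. By Lemma 1.4, the following standard facts hold in our setting.

Minimisers exist. The function $\ell$ is locally Lipschitz and locally semiconcave in $y$, and for $\tau<t$ it satisfies, in the barrier sense,

$$(\partial_\tau+\Delta)(4\tau\ell)\le2m. \tag{5}$$

Almost every $y\in\Omega$ is reached at $\tau=t$ by a unique minimiser $\gamma_v$ without conjugate points, where $v=\lim_{\tau\to0}\sqrt\tau\,\dot\gamma_v$. Let $\mathcal D\subset T_xX$ be the set of these $v$. Near such a minimiser $\ell$ is smooth, and

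$$\dot\gamma_v=\nabla\ell,\qquad2\partial_\tau\ell=\mathrm R-|\nabla\ell|^2-\ell/\tau. \tag{6}$$

Let $J$ be the Jacobian of $v\mapsto\gamma_v(\tau)$ and put $I=(4\pi\tau)^{-m/2}e^{-\ell}J$. Then $I\to\pi^{-m/2}e^{-|v|^2}$ as $\tau\to0$, and we define

$$V(x,t):=\int_\Omega(4\pi t)^{-m/2}e^{-\ell(\cdot,t)}d\mu_{g_0}=\int_{\mathcal D}I(v,t)\,dv. \tag{7}$$

We need Perelman's monotonicity with its exact remainder (compare [21]). Set

$$S=\mathrm{Ric}+\nabla^2\ell-\frac g{2\tau},\qquad\Pi=m-\ell-\tau\big(2\Delta\ell-|\nabla\ell|^2+\mathrm R\big).$$

**Lemma 1.5.** *Along $\gamma_v$ for $v\in\mathcal D$,*

$$\sqrt\tau\,\Pi=\int_0^\tau2\sigma^{3/2}|S|^2d\sigma,\qquad\frac d{d\tau}\log I=-\frac\Pi{2\tau},\qquad\frac{d\ell}{d\tau}=\operatorname{tr}S+\frac\Pi{2\tau}. \tag{8}$$

*In particular $\Pi\ge0$ and $V\le1$.*

*Proof.* From (6), Bochner's formula and $\partial_\tau g=2\mathrm{Ric}$ we obtain

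$$\begin{aligned}
\tfrac d{d\tau}\Delta\ell&=-|\nabla^2\ell|^2-2\langle\mathrm{Ric},\nabla^2\ell\rangle-\mathrm{Ric}(\nabla\ell,\nabla\ell)+\tfrac12\Delta\mathrm R-\tfrac1{2\tau}\Delta\ell,\\
\tfrac d{d\tau}|\nabla\ell|^2&=-2\mathrm{Ric}(\nabla\ell,\nabla\ell)+\langle\nabla\mathrm R,\nabla\ell\rangle-\tfrac1\tau|\nabla\ell|^2,\\
\tfrac d{d\tau}\mathrm R&=-\Delta\mathrm R-2|\mathrm{Ric}|^2+\langle\nabla\mathrm R,\nabla\ell\rangle,\\
\tfrac d{d\tau}\ell&=\tfrac12(\mathrm R+|\nabla\ell|^2)-\tfrac1{2\tau}\ell,\\
\tfrac d{d\tau}\log J&=\mathrm R+\Delta\ell .
\end{aligned}$$

These combine to $\frac d{d\tau}(\sqrt\tau\,\Pi)=2\tau^{3/2}|S|^2$ and to the other two identities in (8). As $\tau\to0$, both $\ell$ and $\tau|\nabla\ell|^2$ tend to $|v|^2$, while $\tau\Delta\ell\to\frac m2$. Hence $\Pi\to0$. □

# 2. Boundedness

Theorem 3 rests on a local estimate, which is the counterpart of [19, Theorem 5].

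**Theorem 4.** *Let $(M,g_0)$ be any Riemannian manifold of dimension $m\ge3$. Let $K\subset M$ be a closed set of locally finite $\mathcal H^d$-measure, with $d$ as in (2). Suppose that a complete Ricci flow on $X\times]0,T]$ with $\mathrm R\ge-\Lambda/t$ attains $g_0$ on $\Omega=M\setminus K\subset X$. Then for every compact $Z\subset M$ there is $t_0>0$ such that*

$$|\mathrm{Rm}|\le t^{-39/40},\qquad\tfrac12g_0\le g(t)\le2g_0\qquad\text{on }(Z\setminus K)\times]0,t_0].$$

*Remark.* A segment in $M\setminus K$ which ends on $K$ keeps finite length for small times. Since $M$ may be a small open piece of a larger manifold, one such hole anywhere in the initial manifold already prevents instantaneous completeness.

## 2.1. The key idea

Given a base point $(x,t)$, consider the positive function $w=e^{-\ell(\cdot,t)/2}$ on the initial manifold $\Omega$. Perelman's inequality $\Pi\ge0$ says that $w$ is nearly subharmonic. We improve this by an absorption term.

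The reason is that a minimiser can only make $\ell$ very negative by meeting very negative curvature at very small times. This forces $S$, and hence $\Pi$, to be large.

**Proposition 2.1.** *Let $q=1+4/\Lambda$ and $c=\frac12e^{-2\sqrt m/\Lambda}$. In the sense of distributions on $(\Omega,g_0)$,*

$$4t\,\Delta w\ge\Big(t\mathrm R_{g_0}-m-2\log w+(c\,w^{q-1}-1)_+\Big)w. \tag{9}$$

*Proof.* Let $v\in\mathcal D$ and let $\Pi_0$ be the value of $\Pi$ at the endpoint $\gamma_v(t)$. Put $s_0=t/(2+2\Pi_0)$ and $\tau_0=t-s_0\ge t/2$. The bound on the scalar curvature gives

$$\ell(\gamma_v(\tau_0),\tau_0)\ge-\frac\Lambda2\int_{s_0}^t\frac{ds}s=-\frac\Lambda2\log(2+2\Pi_0).$$

By (8) we have $\frac{d\ell}{d\tau}\ge-\sqrt m\,|S|$ and $\int_{\tau_0}^t|S|^2d\tau\le\sqrt2\,\Pi_0/t$. Hence

$$\int_{\tau_0}^t|S|\,d\tau\le\big(\sqrt2\,s_0\Pi_0/t\big)^{1/2}\le1.$$

Therefore $\ell\ge-\frac\Lambda2\log(2+2\Pi_0)-\sqrt m$ at the endpoint. Equivalently, $\Pi_0\ge c\,w^{q-1}-1$.

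The definition of $\Pi$ reads $4t\Delta w=(t\mathrm R_{g_0}-m-2\log w+\Pi_0)w$, so (9) holds almost everywhere. Since $\ell$ is semiconcave, the singular part of $\Delta w$ is nonnegative. □

## 2.2. Low-dimensional singularities

Put $p=\min\{1+\frac\Lambda4,2\}$, so that $d=m-2p>0$. A compact set of finite $\mathcal H^{m-2p}$-measure has zero $W^{2,p}$-capacity [1, Theorem 5.1.9]. By smooth truncation [1, §3.3] and the Gagliardo–Nirenberg inequality, every compact $K'\subset K$ therefore admits smooth functions $0\le\zeta_j\le1$, supported in a fixed compact set and equal to $1$ near $K'$, such that

$$\|\zeta_j\|_{W^{2,p}}+\|\nabla\zeta_j\|_{L^{2p}}+\|\nabla\zeta_j\|_{L^2}\to0. \tag{16'}$$

We refer to these as the *capacity cutoffs*. In the rest of this section, constants depend on $m$, $\Lambda$ and the geometry of $g_0$ near $Z$. They do not depend on the points chosen.

**Proposition 2.2.** *For every $L$ there are $C,t_1>0$ with the following property. If $t\le t_1$ and the reduced distance based at $(x,t)$ satisfies $\ell(x_0,t)\le L$ at some $x_0\in Z\setminus K$, then $V(x,t)\ge1-Ct^{1/3}$.*

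*Proof.* We work with $g_0$ on a fixed relatively compact neighbourhood $U$ of $Z$ and assume $t|\mathrm R_{g_0}|\le1$ there. Let $d\nu=(4\pi t)^{-m/2}w^2d\mu_{g_0}$. This measure has total mass $V\le1$.

*Step 1: $w$ is bounded.* By (9) and Kato's inequality, there is $w_0=w_0(m,\Lambda)$ such that $f=(w-w_0)_+$ satisfies $t\Delta f\ge c'f^q$ in $U\setminus K$. We claim that $f\in L^{p'}_{\rm loc}(U)$, where $p'$ is conjugate to $p$.

For $p=2$ this follows from $V\le1$. Otherwise $p'=q$, and we argue as in [3]. Let $\phi\in C^\infty_c(U)$ with $0\le\phi\le1$, and put $\psi=\phi(1-\zeta_j)$. Testing with $\psi^{2p}$ and using Hölder's inequality gives

$$\int f^q\psi^{2p}\le Ct\Big(\int f^q\psi^{2p}\Big)^{1/q}\Big(\int|\Delta\psi|^p+|\nabla\psi|^{2p}\Big)^{1/p}.$$

The last factor is bounded as $j\to\infty$, which proves the claim.

Since $\phi\zeta_j\to0$ in $W^{2,p}$, we obtain $\int f\Delta\phi=\lim\int f\Delta\psi\ge0$. So $f$ is subharmonic across $K$. The mean value inequality on balls of radius $\sqrt t$, together with $V\le1$, gives $w\le C$ on a fixed smaller neighbourhood of $Z$.

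On this neighbourhood (9) implies $t\Delta w\ge-Cw$, and this inequality extends across $K$ in the same way. Since $w(x_0)\ge e^{-L/2}$, the mean value inequality yields

$$\nu\big(B_0(x_0,\sqrt t)\big)\ge c(L)>0. \tag{10}$$

*Step 2: the logarithmic Sobolev inequality.* Let $\varrho=t^{1/3}$. Choose coordinates on $B_0(x_0,\varrho)$ in which $\det g_0=1$ and $(g_0)_{ij}=\delta_{ij}+O(\varrho)$. The Euclidean logarithmic Sobolev inequality then gives

$$\int\big(4t|\nabla\varphi|^2-\varphi^2\log\varphi^2-m\varphi^2\big)(4\pi t)^{-m/2}d\mu_{g_0}\ge-C\varrho \tag{11}$$

for every Lipschitz function $\varphi$ supported in this ball with $\int\varphi^2(4\pi t)^{-m/2}d\mu_{g_0}=1$.

Let $0\le\eta\le1$ be Lipschitz with compact support in $B_0(x_0,\varrho)\setminus K$, and put $V_\eta=\int\eta^2d\nu$. Testing (9) with $\eta^2w$ gives

$$\int4t|\nabla(\eta w)|^2\le\int4t|\nabla\eta|^2w^2+\int(m+Ct+\log w^2)\eta^2w^2 .$$

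Insert $\varphi=\eta w/\sqrt{V_\eta}$ in (11) and apply Jensen's inequality:

$$-C\varrho-\frac{4t}{V_\eta}\int|\nabla\eta|^2d\nu\le\int\log\Big(\frac{V_\eta}{\eta^2}\Big)\frac{\eta^2d\nu}{V_\eta}\le\log V .$$

Take $\eta=\eta_0(1-\zeta_j)$, where $\eta_0=1$ on $B_0(x_0,\sqrt t)$ and $|\nabla\eta_0|\le2/\varrho$. Since $w$ is bounded, the contribution of $\zeta_j$ disappears as $j\to\infty$. With (10) we conclude that $\log V\ge-C\varrho-Ct\varrho^{-2}\ge-Ct^{1/3}$. □

## 2.3. The curvature estimate

*Proof of Theorem 4.* Put $\delta=\frac1{40}$ and fix $x_0\in Z\setminus K$. We will choose $t_0$ small, independently of $x_0$. Let $t^*\le t_0$ be maximal such that

$$|\mathrm{Rm}|\le s^{\delta-1}\quad\text{on }B_s(x_0,\sqrt s)\quad\text{for all }0<s\le t^*. \tag{12}$$

The flow is smooth near $(x_0,0)$, so $t^*>0$. We show that $t^*=t_0$.

*Step 1: if $t\le t^*$ and $d_t(x_0,x)\le4\sqrt t$, then the reduced distance based at $(x,t)$ satisfies $\ell(x_0,t)\le L(m)$.*

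This is a version of the argument in [18, §8.2]. Rescale so that $t=1$. Let $\phi$ be a nonincreasing $C^2$ function which equals $1$ on $]-\infty,\frac1{10}]$, is positive on $]-\infty,\frac15[$, and vanishes on $[\frac15,\infty[$. We can choose it so that $20m|\phi'|-\phi''\le\lambda\phi$ for some $\lambda=\lambda(m)$. By (3) and (12), the function

$$\psi(y,s)=e^{-\lambda s}\phi\big(d_s(x_0,y)-8(s-\tfrac12)\big)$$

satisfies $\Box\psi\le0$ for $\frac12\le s\le1$. Moreover $\psi(x,1)=e^{-\lambda}$.

Put $F=4\tau\ell-2me^\lambda\psi$. By (5), $(\partial_\tau+\Delta)F\le2m$. The spatial minimum of $F$ is attained by Lemma 1.4, and its upper limit as $\tau\to0$ is at most $-2m$. At $\tau=\frac12$ the minimum is therefore at most $-m$.

On the other hand, $4\tau\ell\ge-\frac m2\log2>-m$ at $\tau=\frac12$ by Lemma 1.2. So $\psi>0$ at a minimum point $y$. Hence $y\in B_{1/2}(x_0,\frac15)$ and $\ell(y,\frac12)\le C(m)$.

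For small $t_0$, (12) shows that the metrics on this ball are uniformly equivalent and have bounded curvature for $s\in[\frac14,\frac12]$. We join $(y,\frac12)$ to $(x_0,\frac14)$ inside the ball and then rest at $x_0$ until time zero. Both pieces have bounded $\mathcal L$-length, the second because $s^{\delta-1}$ is integrable. This proves Step 1.

*Step 2: improving (12).* Rescale so that $t^*$ becomes $1$, and put $\varepsilon=C(t^*)^{1/3}$ with $t^*$ denoting the original time. By Step 1 and Proposition 2.2, $V\ge1-\varepsilon$ on the compact set

$$\mathcal P=\{(z,s):\ \tfrac12\le s\le1,\ d_s(x_0,z)\le2\}.$$

Let $\xi=\min\{2-d_s(x_0,z),\sqrt{s-1/2}\}$. Suppose that $\xi^2|\mathrm{Rm}|$ attains a positive maximum on $\mathcal P$ at $(z,s)$; otherwise there is nothing to prove. Write $\xi_0$ and $Q$ for the values of $\xi$ and $|\mathrm{Rm}|$ there. Put $r=c_m\min\{\xi_0,Q^{-1/2}\}$ with a small constant $c_m$.

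On $\{\xi\ge\xi_0/2\}$ we have $|\mathrm{Rm}|\le4Q\le r^{-2}$. We claim that this set contains $B_s(z,r)\times[s-r^2,s]$. Let $z'\in B_s(z,r)$ and let $s'$ decrease from $s$ to $s-r^2$. As long as $2-d_{s'}(x_0,z')\ge\frac34\xi_0$, the curvature is at most $r^{-2}$ on the $r$-balls around $z'$ and $x_0$. By (3),
$$d_{s'}(x_0,z')\le d_s(x_0,z)+(4m-3)r .$$
For small $c_m$ the condition thus persists, which proves the claim.

Lemma A.1 gives $r^2Q\le C\varepsilon^{1/10}$. For small $\varepsilon$ this excludes $r=c_mQ^{-1/2}$, so $\xi_0^2Q\le C\varepsilon^{1/10}$. In the original scale we have shown

$$|\mathrm{Rm}|\le C(t^*)^{\frac1{30}-1}<(t^*)^{\delta-1}\quad\text{on }\overline{B_{t^*}(x_0,\sqrt{t^*})}$$

if $t_0$ is small. By continuity and maximality, $t^*=t_0$. This is the curvature bound at $x_0$, and integrating (1) gives the bounds on the metric. □

# 3. Preservation of removability

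*Proof of Theorem 3.* Apply Theorem 4 with $Z=M$ and write $\delta=\frac1{40}$. Let $\zeta_j$ be the capacity cutoffs for $K$. Then $\eta=1-\zeta_j$ has compact support in $\Omega=M\setminus K$.

*Step 1: the curvature is bounded.* The function $f=\sqrt{1+|\mathrm{Rm}|^2}$ satisfies $\Box f\le C_1t^{\delta-1}f$ on $\Omega\times]0,t_0]$. Hence

$$u=\big(e^{-C_1t^\delta/\delta}f-\sup\nolimits_\Omega f(\cdot,0)\big)_+$$

is a subsolution which vanishes at $t=0$. Integration by parts gives

$$\frac d{dt}\int u^{1+\delta}\eta^2d\mu\le Ct^{\delta-1}\int u^{1+\delta}\eta^2d\mu+C\int u^{1+\delta}|\nabla\eta|^2d\mu .$$

The bound $u^{1+\delta}\le Ct^{\delta^2-1}$ is integrable in time. By Gronwall's inequality, $\int u^{1+\delta}\eta^2d\mu\le C\|\nabla\zeta_j\|_{L^2}^2$. Letting $j\to\infty$ gives $u=0$.

*Step 2: uniqueness on $\Omega$.* Let $\bar g(t)$ be the Ricci flow of $(M,g_0)$, and decrease $t_0$ so that it exists on $[0,t_0]$. Put $h=g-\bar g$, $A=\nabla-\bar\nabla$ and $P=\mathrm{Rm}-\overline{\mathrm{Rm}}$.

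The metrics are uniformly equivalent, both curvatures are bounded, and $\bar\nabla\overline{\mathrm{Rm}}$ is bounded. Kotschwar's pointwise inequalities [14, §1.1] therefore read

$$|\partial_th|\le C|P|,\qquad|\partial_tA|\le C(|h|+|A|+|\nabla P|),$$
$$|\partial_tP-\Delta P-\operatorname{div}U|\le C(|h|+|A|+|P|),$$

with a tensor $U$ satisfying $|U|\le C(|h|+|A|)$. For $\mathcal E=\int(|h|^2+|A|^2+|P|^2)\eta^2d\mu$, integration by parts and Young's inequality yield

$$\mathcal E'\le C\mathcal E+C\int|P|^2|\nabla\eta|^2d\mu\le C\mathcal E+C\|\nabla\zeta_j\|_{L^2}^2 .$$

Since $\mathcal E(0)=0$, letting $j\to\infty$ proves $g=\bar g$ on $\Omega\times[0,t_0]$.

*Step 3: identification of $X$.* Deleting a closed $\mathcal H^{m-1}$-null set from a manifold affects neither connectedness nor distances. The inclusion of $\Omega$ therefore extends to a $1$-Lipschitz map $\iota\colon(M,\bar g(t_0))\to(X,g(t_0))$.

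The set $\iota(K)$ is compact and $\mathcal H^{m-1}$-null. The nonempty set $\Omega\setminus\iota(K)=\iota(M)\setminus\iota(K)$ is open and closed in the connected set $X\setminus\iota(K)$. Thus $\iota$ is onto, and $X\setminus\Omega$ is also $\mathcal H^{m-1}$-null.

It follows that $\iota$ preserves distances. By the Myers–Steenrod theorem it is a diffeomorphism. By density $\iota^*g(t)=\bar g(t)$ for $t\le t_0$, and uniqueness on closed manifolds [10] extends this to all $t\le T$. □

*Proof of Theorem 2 (ii).* If $\mathrm R\ge-2/t$, take $\Lambda=\min\{2,\frac m2\}$, so that $d\ge m-3\ge n$. For $m\le4$ this curvature bound is automatic by Lemma 1.2. If $n\le m-4$, take $\Lambda=\frac m2$, so that $d\ge m-4\ge n$. In each case Theorem 3 would show that $X=M\setminus N$ is compact, which is false. □

# 4. Cusps in codimension two

We now prove Theorem 2 (i). Let $n=m-2$ and $\Omega=M\setminus N$. We insert the soliton of Example 1 into the normal discs of $N$ and correct the result to an exact solution. The error will be of relative size nearly $t$. The main point is that the linearised flow amplifies errors by a power of $t$ strictly less than one.

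## 4.1. The model

Define $\psi\colon[0,\infty[\to[0,1[$ by $-\psi-\log(1-\psi)=b^2/4$. This function is smooth, and

$$\psi(b)=\tfrac b{\sqrt2}+O(b^2)\ \ (b\to0),\qquad1-\psi=O(e^{-b^2/4}),\qquad\psi\psi'=\tfrac b2(1-\psi).$$

Let $b(r)$ solve $rb'=b\,\psi(b)$ with $b/r\to1$ as $r\to\infty$, and put $u=(b/r)^2$. For $y=re^{i\theta}\in\mathbb R^2\setminus\{0\}$ set

$$\sigma(t)=u(r/\sqrt t)\,|dy|^2 .$$

The metric $\sigma(1)=\psi^{-2}db^2+b^2d\theta^2$ is complete and has Gauss curvature $-\frac12(1-\psi)$. Since $-\frac r2(\log u)'=1-\psi$, the family $\sigma(t)$ is a Ricci flow. It has the following properties.

(a) The Gauss curvature $\kappa$ satisfies $-\frac1{2t}\le\kappa\le0$. Moreover $u\ge1$, and $u(r/\sqrt t)/t$ is nonincreasing in $t$.

(b) As $r\to\infty$, the function $u-1$ and all its derivatives are $O(e^{-r^2/5})$.

(c) For $\sigma(1)$, the curvature, the forms $dy^1$, $dy^2$, $db$ and $b\,d\theta$, and all their covariant derivatives are bounded.

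To check (c), use the orthonormal frame $e_1=\psi\partial_b$, $e_2=b^{-1}\partial_\theta$. Its connection coefficient $\psi/b$ is bounded together with all $e_1$-derivatives. Furthermore $e_1y=y/b$ and $e_2y=iy/b$, where $r\le b$, and $r=O(e^{-1/b})$ as $b\to0$.

## 4.2. The approximate solution

Identify a tubular neighbourhood of $N$ with a disc bundle in the normal bundle. Coordinates $z$ on $N$ and an orthonormal normal frame give Fermi coordinates $(z,y)$. If $\omega$ is the connection form of the normal bundle, then $g_\perp=dr^2+r^2(d\theta+\omega)^2$ is globally defined, and

$$g_0=g_N+g_\perp-2y^aA_a+O(r^2).$$

Here $A_1,A_2$ are the components of the second fundamental form. The remainder is a smooth tensor which vanishes to second order along $N$.

Let $H=(\operatorname{tr}A_a)\,\partial_{y^a}$ be the mean curvature vector, extended constantly along the fibres. With a fixed cutoff function $\chi(r)$ equal to $1$ near $N$, define

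$$\tilde g(t)=g_0+\chi\,\big(u(r/\sqrt t)-1\big)g_\perp,\qquad W=\frac{\chi\,H}{u(r/\sqrt t)},$$
$$E=\partial_t\tilde g+2\mathrm{Ric}_{\tilde g}-\mathcal L_W\tilde g,$$

where $\mathcal L_W$ is the Lie derivative. These objects are smooth on $\Omega\times[0,T]$. The metric $\tilde g(t)$ is complete for $t>0$, and $\tilde g(0)=g_0$. From now on, norms and derivatives refer to $\tilde g(t)$.

**Lemma 4.1.** *For small $t$,*

$$|\mathrm{Rm}|\le C/t,\qquad|W|\le C,\qquad|E|\le C|\log t|^C.$$

*The same bounds hold for derivatives, with a factor $t^{-1/2}$ for each spatial derivative and $t^{-1}$ for each time derivative. As $t\to0$, the tensor $t\,\mathrm{Rm}$ is uniformly $o(1)$-close at each point to the curvature tensor of a product of $\mathbb R^{m-2}$ with a surface of curvature in $[-\frac12,0]$.*

*Proof.* Fix $z_0\in N$. Use normal coordinates at $z_0$ and a normal frame with $\omega(z_0)=0$. Substitute $(\lambda z,\lambda y,\lambda^2t)$ for $(z,y,t)$ and divide the metric by $\lambda^2$. Then $\omega=O(\lambda^2)$.

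On the region $|z|\le1$, $0<|y|\le2|\log\lambda|$, $\frac14\le t\le4$, property (c) gives

$$\tilde g=\hat g+\lambda h_1+O(\lambda^2|\log\lambda|^C),\qquad W=\lambda W_1+O(\lambda^2),$$

where

$$\hat g=|dz|^2+\sigma(t),\qquad h_1=-2y^aA_a(z_0),\qquad W_1=\nabla^{\hat g}\big(y^a\operatorname{tr}A_a(z_0)\big).$$

The remainders are measured with $\hat g$, and the estimates include any fixed number of derivatives.

The product $\hat g$ is a Ricci flow. The linearisation of $\partial_tg+2\mathrm{Ric}_g$ at $\hat g$ is

$$h\mapsto\partial_th-\Delta_Lh+\mathcal L_{\operatorname{div}h-\frac12\nabla\operatorname{tr}h}\,\hat g,$$

where $\Delta_L$ is the Lichnerowicz Laplacian. The functions $y^a$ are harmonic for every conformal metric on the plane, so $\partial_th_1=\Delta_Lh_1=0$. Moreover $\operatorname{div}h_1=0$ and $-\frac12\nabla\operatorname{tr}h_1=W_1$. The terms of order $\lambda$ in $E$ therefore cancel. Scaling back proves all claims in this region.

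Where $|y|\ge|\log\lambda|$, property (b) shows that $\tilde g$ and $W$ agree with the smooth objects $g_0$ and $\chi H$ up to every power of $\lambda$. There the claims are immediate. □

After rescaling time $t$ to $1$, the exponential map at any point pulls $\tilde g$ back to a uniformly smooth family of metrics on a Euclidean ball of fixed radius. We apply local parabolic estimates in these charts, so the collapsing of the cusp plays no role.

## 4.3. The linearised flow

**Lemma 4.2.** *There are $0<\gamma<1$ and $C,T>0$ such that every bounded solution of $\partial_th=\Delta_Lh$ on $\Omega\times[s,t]$ with $0<s\le t\le T$ satisfies*

$$\sup|h(t)|\le C(t/s)^\gamma\sup|h(s)|.$$

*Proof.* Lemma 4.1 gives $\partial_t\tilde g+2\mathrm{Ric}=O(t^{-1/2})$. Hence

$$\Box|h|^2=-2|\nabla h|^2+4\mathrm{Rm}(h,h)+O(t^{-1/2})|h|^2 .$$

Consider a product of a flat factor and a surface of curvature $\kappa\in[-\frac1{2t},0]$. If $k$ is the surface block of $h$ and $k^\circ$ its trace-free part, then

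$$4\mathrm{Rm}(h,h)=4\kappa\big(\tfrac12(\operatorname{tr}k)^2-|k^\circ|^2\big)\le\tfrac2t|h|^2 . \tag{13}$$

For $h\ne0$, equality holds only if $\kappa=-\frac1{2t}$ and $h=k^\circ$. By Lemma 4.1 and the maximum principle, $\sup|h(t)|\le(t/s)^{1+o(1)}\sup|h(s)|$ as $T\to0$.

It suffices to find $\gamma<1$ such that $\sup|h(2s)|\le2^\gamma\sup|h(s)|$ for all small $s$. Suppose there is none. Then there are times $s_j\to0$, solutions $h_j$ with $\sup|h_j(s_j)|=1$, and points $x_j$ with $|h_j|(x_j,2s_j)\to2$.

Rescale $s_j$ to $1$ and pass to a limit in the exponential charts at $x_j$. We obtain a Ricci flow on a ball for $t\in[\frac32,2]$, whose curvature has the above product form at every point. It carries a solution $h$ with $|h|\le t$, and equality holds at the centre for $t=2$.

By (13), $|h|^2/t^2$ is a subsolution. The strong maximum principle gives $|h|\equiv t$. It follows that $\nabla h=0$ and that equality holds in (13), so $h=k^\circ\neq0$ and $\kappa\ne0$.

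A parallel tensor is annihilated by the curvature operator. Hence $k^\circ$ is invariant under rotations of the plane. Being trace-free, it vanishes, which is a contradiction. □

## 4.4. The exact solution

*Proof of Theorem 2 (i).* Fix $\max\{\gamma,\frac12\}<\beta<1$ and $0<\alpha<1$. For a symmetric $2$-tensor $h$ and a point $(x,t)$, rescale $\tilde g$ and $h$ so that $t=1$. Take the parabolic $C^{k,\alpha}$-norm of $h$ in the exponential chart at $x$ over the time interval $[\frac12,1]$. Let $\|h\|_k$ be the supremum over $\Omega\times]0,T]$ of $t^{-\beta}$ times this norm.

Let $F$ satisfy $\|tF\|_0<\infty$. By Lemma 4.2, Duhamel's integral from time zero converges. It defines a solution $h=\mathcal GF$ of $\partial_th-\Delta_Lh=F$ with

$$|h|\le C\|tF\|_0\int_0^t(t/s)^\gamma s^{\beta-1}ds\le Ct^\beta\|tF\|_0 .$$

Interior Schauder estimates give $\|\mathcal GF\|_2\le C\|tF\|_0$, with $C$ independent of small $T$.

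For $g=\tilde g+h$ let $Y^k=g^{ij}(\Gamma^k_{ij}-\tilde\Gamma^k_{ij})$ be the DeTurck vector field. The equation

$$\partial_tg=-2\mathrm{Ric}_g+\mathcal L_{Y+W}\,g \tag{14}$$

is equivalent to

$$\partial_th-\Delta_Lh=-E+\mathcal L_Wh+Q(h).$$

Here $Q(h)$ consists of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $\mathrm{Rm}*h*h$ with coefficients depending smoothly on $h$. For $\|h\|_2,\|h'\|_2\le1$, Lemma 4.1 gives

$$\begin{aligned}
\|tE\|_0&\le CT^{1-\beta}|\log T|^C,\\
\|t\mathcal L_Wh\|_0&\le C\sqrt T\,\|h\|_2,\\
\|t(Q(h)-Q(h'))\|_0&\le CT^\beta\|h-h'\|_2 .
\end{aligned}$$

For small $T$, the map $h\mapsto\mathcal G(-E+\mathcal L_Wh+Q(h))$ is thus a contraction of the unit ball. Its fixed point solves (14), is smooth for $t>0$, and satisfies

$$|\nabla^jh|\le Ct^{\beta-j/2}\qquad(j=0,1,2). \tag{15}$$

In particular $g(t)$ is complete, $|\mathrm{Rm}_g|\le C/t$, and $t\,\mathrm R_g\ge-1-o(1)$. After decreasing $T$ we have $\mathrm R_g\ge-2/t$.

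Next we check smoothness at $t=0$. Since $\beta>\frac12$, the bound $\|h\|_2\le1$ shows that on compact subsets of $\Omega$, both $h$ and $\nabla h$ extend by zero to Hölder continuous functions at $t=0$. In local coordinates, each component of $h$ solves an equation $\partial_th=g^{ij}\partial_i\partial_jh+f$ with Hölder continuous $g^{ij}$ and $f$ and with zero initial data. Schauder theory up to the initial time and bootstrapping show that $g$ is smooth on $\Omega\times[0,T]$.

It remains to remove the vector field $Y+W$. It is smooth on $\Omega\times[0,T]$, and $|Y+W|_{\tilde g(t)}\le C$ by (15). Property (a) gives $\tilde g(t)\ge c\,(t/T)\,\tilde g(T)$, so

$$|Y+W|_{\tilde g(T)}\le Ct^{-1/2}.$$

This bound is integrable and $\tilde g(T)$ is complete. Hence every trajectory of $-(Y+W)$ exists on all of $[0,T]$, both forwards and backwards in time. The trajectories define diffeomorphisms $\Phi_t$ of $\Omega$ with $\Phi_0=\mathrm{id}$. By (14), $\Phi_t^*g(t)$ is the required instantaneously complete Ricci flow. □

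# A. Appendix

The following lemma is a quantitative form of the rigidity of the reduced volume. For a related regularity theorem see Ni [17]. We use the notation of Section 1.3.

**Lemma A.1.** *If $r^2<t$ and $|\mathrm{Rm}|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$, then*

$$r^2|\mathrm{Rm}|(x,t)\le C(m)\big(1-V(x,t)\big)^{1/10}.$$

*Proof.* Rescale so that $r=1$. By Shi's estimates [20], all derivatives of the curvature are bounded on a smaller parabolic neighbourhood. We pull the flow back by the exponential map of $g(t)$ at $x$.

In the variable $\varsigma=\sqrt\tau$, the $\mathcal L$-geodesic $\gamma_v$ solves

$$\nabla_{\gamma'}\gamma'+4\varsigma\,\mathrm{Ric}(\gamma')-2\varsigma^2\nabla\mathrm R=0,\qquad\gamma'(0)=2v .$$

For $|v|\le2$ and $\tau\le\tau_1(m)$, the solution is smooth in $(v,\varsigma)$ with uniform bounds. With curvature evaluated at $(x,t)$, we have

$$\gamma_v=2\varsigma v-\tfrac43\varsigma^3\mathrm{Ric}(v)+O(\varsigma^4),$$
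$$g_{ij}=\delta_{ij}+2\tau\mathrm R_{ij}-\tfrac13\mathrm R_{ikjl}y^ky^l+O(\varsigma^3+|y|^3).$$

Let $G_\tau$ be the pullback of $g(t-\tau)/4\tau$ under $v\mapsto\gamma_v(\tau)$. Then

$$(G_\tau)_{ij}=\delta_{ij}+2\tau\,S_0(v)_{ij}+O(\varsigma^3),\qquad S_0(v)_{ij}=\tfrac13\mathrm R_{ij}-\tfrac23\mathrm R_{ikjl}v^kv^l ,$$

and the remainder is $\varsigma^3$ times a uniformly smooth function.

For $v\in\mathcal D$ we have $\dot\gamma_v=\nabla\ell$, so $\partial_\tau G_\tau$ is the pullback of $S/2\tau$. Hence $|S|=\frac12|\partial_\tau G_\tau|_{G_\tau}=|S_0(v)|+O(\sqrt\tau)$. By (8),

$$I(v,t)\le I(v,\tau)=\pi^{-m/2}e^{-|v|^2}\exp\big(-\tfrac15\tau^2|S_0(v)|^2+O(\tau^{5/2})\big)$$

for $v\in\mathcal D$ with $|v|\le1$. For the other $v\in\mathcal D$ we use $I\le\pi^{-m/2}e^{-|v|^2}$. Inserting both bounds in (7) gives

$$1-V\ge c\,\tau^2\int_{|v|\le1}|S_0(v)|^2dv-C\tau^{5/2}.$$

The linear map $\mathrm{Rm}\mapsto S_0$ is injective, so the integral is at least $c|\mathrm{Rm}|^2$. Choosing $\sqrt\tau=c'|\mathrm{Rm}|^2$ with $c'$ small yields $1-V\ge c\,|\mathrm{Rm}|^{10}$. □
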